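# The Rate-Distortion-Perception Trade-Off with Exponentially Large Batches: Phase Transitions and Sphere Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under algorithmic realism, a lossy code must satisfy every computable critic that inspects a batch of its reconstructions. The optimal trade-off was known for sub-exponential batches and for extremely large ones. We study the trade-off among rate $R$, common randomness rate $R_c$ and distortion for batches of size $2^{n\beta}$. The optimal distortion leaves its small-batch value at $\beta=(R+R_c)/2$ and reaches its distribution matching value by $\beta=R+R_c$. It can jump at the first threshold, and we give a single-letter formula for the jump. Past the jump, it is governed by a sphere-packing problem. For an explicit family of sources, the least common randomness determines the asymptotic rate of optimal binary codes at every relative distance. A general formula for the intermediate regime would therefore solve that classical problem.

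## I. Introduction

The reconstructions of a lossy code should be faithful to the source and should also look like source samples [2]. If their law must equal that of the source, the best distortion depends on the common randomness shared by the encoder and decoder [3], [4]. Building on [5], Hamdi, Wagner and Gündüz [1] proposed a different requirement, *algorithmic realism*. Every computable critic, shown a batch of $B_n$ reconstructions of length $n$, must return a bounded expected score.

They solved two extreme cases. If $B_n$ is sub-exponential, the rate-distortion-perception (RDP) function is achievable without common randomness. If $B_n/|\mathcal X|^n\to\infty$, the trade-off is that of distribution matching. They posed the intermediate regime as an open problem, and the survey [6] reports the same two extremes.

This paper treats the whole trade-off for $B_n=2^{n\beta}$. Let $\rho=R+R_c$, so that the decoder has $2^{n\rho}$ possible inputs. When $\beta>\rho/2$, some samples in the batch share an input. The critic does not know the codebook, but it can search for reconstructions that are too similar. The decoder can respond by spreading the outputs of each input apart, like the words of an error-correcting code. We show that this mechanism governs the problem.

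- **Phase transitions.** The optimal distortion is constant up to $\beta=\rho/2$. Its limit from the right is a new single-letter quantity, which involves the mutual information between two independent outputs of the decoder. It equals the distribution matching value once $\beta\ge\min\{\rho,H(X)/2\}$.
- **Sphere packing.** For every source, the optimal distortion at $\beta=(\rho+m)/2$ equals the value of a packing problem of rate $m$, up to $O(m)$.
- **Binary codes.** For an explicit family of sources, the least total rate is $2\beta-\mathsf R(\theta)+o(1)$. Here $\mathsf R(\theta)$ is the best asymptotic rate of binary codes of relative distance $\theta$.

We do not obtain a closed form at every $\beta$, and the third result shows what stands in the way. The function $\mathsf R(\theta)$ is unknown for every $\theta\in(0,1/2)$. It lies between the Gilbert–Varshamov bound [7] and the linear programming bounds [8], recently improved in [9] and in concurrent work of OpenAI (see [10]).

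Several ingredients have precedents. A birthday bound drives the achievability proof of [1], and a similar argument appears in [11]. Arora and Zhang [12] test generative models by looking for near-duplicates. Our second moment calculation is related to those for correlated databases and graphs [13], [14]. We also use the symmetrization of Zykov and of Motzkin and Straus [15], soft covering [16], and covering by random permutations [17].

Section II gives background, Section III the model, and Section IV the results. The proofs are in the appendices.

## II. Background

### A. Notation

Logarithms are in base 2. The source is i.i.d. on a finite alphabet $\mathcal X$ with $|\mathcal X|\ge2$. Its law $p$ is computable, has full support, and has entropy $H$. We write $P=p^{\otimes n}$ and $p_{\min}=\min_x p(x)$. The distortion measure $d:\mathcal X^2\to[0,d_{\max}]$ is extended to strings by averaging.

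Bold letters denote strings of length $n$, and $\hat p$ denotes their type or joint type. Total variation distance is $\|\cdot\|$, relative entropy is $\mathrm{KL}$, and binary entropy is $h$. We write $\mathrm{poly}$ for a polynomial in $n$, and $o_\eta(1)$ for a quantity that vanishes with $\eta$ uniformly in $n$.

The empirical total correlation of $k$ strings is
$$\hat C(\mathbf y_1,\dots,\mathbf y_k)=\sum_i H(\hat p_{\mathbf y_i})-H(\hat p_{\mathbf y_1\dots\mathbf y_k}).$$
For $k=2$ it is the empirical mutual information $\hat I$. We have
$$\mathrm{KL}(\hat p_{\mathbf y_1\dots\mathbf y_k}\|p^{\otimes k})=\hat C+\sum_i\mathrm{KL}(\hat p_{\mathbf y_i}\|p),\tag{1}$$
so the method of types [18] gives
$$P^{\otimes k}(\hat C>\tau)\le \mathrm{poly}\cdot2^{-n\tau}.\tag{2}$$

### B. Critics

**Definition 1** ([1]). A *critic* is a function $\delta:\bigcup_l\mathcal X^l\to\mathbb R$ such that $\sum_{z\in\mathcal X^l}p^{\otimes l}(z)2^{\delta(z)}\le1$ for every $l$. It is *lower semi-computable* if an algorithm approximates it monotonically from below.

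## III. The Trade-Off with Exponential Batches

### A. The asymptotic setting

In an $(n,R,R_c)$ code, both terminals observe a variable $J$ that is uniform on $\lfloor2^{nR_c}\rfloor$ values and independent of $\mathbf X\sim P$. The encoder maps $(\mathbf X,J)$ to a message $M$ with at most $2^{nR}$ values. The decoder maps $(M,J)$ to $\mathbf Y\in\mathcal X^n$. Both may use private randomness. A batch consists of $B_n$ independent runs of the same code.

**Definition 2** ([1]). The triplet $(R,R_c,\Delta)$ is *achievable* if, for every $\varepsilon>0$, some sequence of $(n,R+\varepsilon,R_c)$ codes satisfies $\limsup_n\mathbb E\,d(\mathbf X,\mathbf Y)\le\Delta+\varepsilon$ and
$$\sup_n\mathbb E\,\delta(\mathbf Y^{(1)},\dots,\mathbf Y^{(B_n)})<\infty\tag{3}$$
for every lower semi-computable critic $\delta$.

Let $R,\beta>0$, $R_c\ge0$ and $\rho=R+R_c$. We write $\Delta_\beta=\Delta_\beta(R,R_c)$ for the least achievable distortion when $B_n=\lceil2^{n\beta}\rceil$. The proofs use only that $\frac1n\log B_n\to\beta$.

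### B. Single-letter quantities

**Definition 3.** A *test channel* is a finite-valued variable $V$ with kernels $p_{X|V}$ and $p_{Y|V}$ under which $X$ and $Y$ both have law $p$. The variables $X,Y_1,Y_2,\dots$ are conditionally independent given $V$, each $Y_i$ is drawn from $p_{Y|V}$, and $Y=Y_1$. Set
$$C_k=\mathrm{KL}(p_{Y_{1:k}}\|p^{\otimes k}),\qquad \chi_k=\log\sum_{y_{1:k}}\frac{p_{Y_{1:k}}(y_{1:k})^2}{p^{\otimes k}(y_{1:k})}.$$
Each function below is the infimum of $\mathbb E\,d(X,Y)$ over test channels that satisfy $I(X;V)\le R$ and one further constraint:
$$\begin{aligned}
D_k(R,\rho)&:\quad C_k\le(k-1)\rho,\\
\overline D_k(R,s)&:\quad \chi_j\le j(j-1)s\ \text{ for }2\le j\le k,\\
D_\infty(R,\rho)&:\quad I(Y;V)\le\rho .
\end{aligned}$$

For $k=1$ the further constraint is empty, and $D_1=\overline D_1$ is the inverse of the RDP function. For $k=2$ the constraint in $D_2$ reads $I(Y_1;Y_2)\le\rho$.

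The function $D_\infty$ is the distribution matching trade-off. By [3] and [4, Theorem 2], codes with $\mathbf Y\sim P$ exactly approach every triplet with $\Delta\ge D_\infty(R,\rho)$. Any slack in $R_c$ can be generated by the encoder and sent, and such codes satisfy (3) by Jensen's inequality. Hence
$$\Delta_\beta\le D_\infty(R,\rho)\quad\text{for every }\beta.\tag{4}$$

### C. Packings

**Definition 4.** A *cell* for $(R,\Delta)$ with tolerance $\eta$ is a distribution $\sigma$ on $\mathcal X^n$ together with a nonempty set $\mathcal A\subseteq\mathcal X^n$ such that:

- **(C1)** $\sigma\le2^{n(R+\eta)}P$ pointwise, and $\mathbb E_\sigma\|\hat p_{\mathbf X}-p\|\le\eta$.
- **(C2)** Every $\mathbf y\in\mathcal A$ has $\|\hat p_{\mathbf y}-p\|\le\eta$ and $\mathbb E_\sigma d(\mathbf X,\mathbf y)\le\Delta+\eta$.

It is an *$(m,\tau)$-packing* if, in addition:

- **(C3)** $|\mathcal A|\ge2^{n(m-\eta)}$, and $\hat I(\mathbf y,\mathbf y')\le\tau+\eta$ for all distinct $\mathbf y,\mathbf y'\in\mathcal A$.

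Let $D_{\rm pack}(R,m,\tau)$ be the least $\Delta$ for which such packings exist for every $\eta>0$ and all large $n$.

One can think of $\sigma$ as a quantization cell. Then $\mathcal A$ is a code of rate $m$ inside the distortion ball of that cell. The definition involves no critic, batch or common randomness.

## IV. Results

### A. The phase diagram

**Theorem 5.** For every source and distortion measure:

(a) If $k\ge1$ and $\frac{k-1}{k}\rho<\beta\le\frac{k}{k+1}\rho$, then
$$D_k(R,\rho)\le\Delta_\beta\le\overline D_k(R,\rho-\beta).$$
In particular, $\Delta_\beta=D_1$ for $\beta\le\rho/2$.

(b) $\displaystyle\lim_{\beta\downarrow\rho/2}\Delta_\beta=D_2(R,\rho)$.

(c) $\Delta_\beta=D_\infty(R,\rho)$ for $\beta\ge\min\{\rho,H/2\}$. Moreover, $\Delta_\beta\to D_\infty(R,\rho)$ as $\beta\uparrow\rho$.

The transition at $\rho/2$ is thus a jump of height exactly $D_2-D_1$, while the one at $\rho$ is continuous. Part (c) lowers the batch size needed for distribution matching from $|\mathcal X|^n$ to $2^{n\min\{\rho,H/2\}}$.

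### B. Reduction to sphere packing

**Theorem 6.** Let $m=2\beta-\rho>0$ and $2\beta<H$. Then
$$\Delta_\beta\ge D_{\rm pack}(R,m,\rho+m).$$
If also $m\le\rho/3$, then
$$\Delta_\beta\le D_{\rm pack}(R,m,\rho-m).$$
For fixed $R$ and $\rho$, the two bounds differ by $O(m)$ as $m\downarrow0$.

So every realistic code contains a packing, and every packing can be turned into a realistic code. The gap is of lower order than the effect being measured: in Theorem 8 below, the distortion rises by $m^{1/2+o(1)}$.

### C. The trade-off determines the rate of binary codes

Let $A(n,l)$ be the largest size of a binary code of length $n$ and minimum distance at least $l$, and put
$$\mathsf R(\theta)=\liminf_{n\to\infty}\tfrac1n\log A(n,\theta n).$$
The lower limit appears because Definition 2 involves all large $n$. The bounds [7]–[10] apply to it.

For even $q\ge4$, consider the uniform source on
$$\mathcal X_q=\{(S,i):S\subset\{1,\dots,q\},\ |S|=q/2,\ i\in S\},$$
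with distortion $d((S,i),(S',i'))=\mathbf 1\{i'\notin S\}$. The decoder's task is to name an element of the encoder's set. Let $R_q=2+\log\frac{q-1}{q-2}$.

**Theorem 7.** Fix $\theta\in(0,1/2)$ and let $\beta=\frac12(1-\theta)\log q$. Let $R_c^*$ be the infimum of the rates $R_c$ with $\Delta_\beta(R_q,R_c)=0$. For all large even $q$,
$$\mathsf R\Big(\theta+\frac5{\log q}\Big)\le 2\beta-R_q-R_c^*\le\mathsf R\Big(\theta-\frac3{\log q}\Big).$$
Consequently,
$$R_q+R_c^*=2\beta-\mathsf R(\theta)+O(1/\log q).$$

A total rate of $2\beta$ suffices by avoiding repeated decoder inputs. The most that any scheme can save on this is, in the limit, exactly the rate of the best binary code. Any computable characterization of the least common randomness for general finite sources would therefore determine $\mathsf R(\theta)$ for every $\theta$. In particular, $R_q+R_c^*-2\beta\to h(\theta)-1$ if and only if $\mathsf R(\theta)$ equals the Gilbert–Varshamov bound.

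### D. The binary symmetric source

Let $p$ be uniform on $\{\pm1\}$ and let $d$ be the Hamming distortion. Put $\psi(r)=1-h(\frac{1+r}2)$, and let $r_s\in[0,1]$ solve $\psi(r_s)=s$. Define $c_\beta$ by
$$\Delta_\beta=\tfrac12(1-r_R\,c_\beta).$$

**Theorem 8.** Let $\rho<1$.

(a) We have $c_\beta=1$ for $\beta\le\rho/2$, and $c_\beta\to\sqrt{r_\rho}$ as $\beta\downarrow\rho/2$. We have $c_\beta=r_\rho$ for $\beta\ge\min\{\rho,1/2\}$.

(b) There is a constant $K=K(\rho)$ such that, for small $m=2\beta-\rho>0$,
$$K^{-1}\sqrt{m/\log(1/m)}\le\sqrt{r_\rho}-c_\beta\le K\sqrt m .$$

(c) For every $\beta>\rho/2$,
$$g\le c_\beta\le\tfrac94\,g,\qquad\text{where }g=\max\{(\rho-\beta)_+^{1/4},\ \rho^{1/2}\}.$$

For example, let $R=1/2$ and $R_c=0$. The distortion is $0.110$ up to $\beta=1/4$, jumps to $0.156$, and is $0.196$ from $\beta=1/2$ on. Applied with small $\rho$, part (c) shows that the threshold $\rho$ in Theorem 5(c) cannot be replaced by any fixed smaller multiple of $\rho$.

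## V. Conclusion

The batch size affects the trade-off only for exponents between $\rho/2$ and $\min\{\rho,H/2\}$. We have identified the discontinuity at the start of this window and bounded the trade-off throughout it. Just inside the window the problem is one of sphere packing, and it contains the rate-distance problem for binary codes. It remains open to remove the $O(m)$ gap in Theorem 6, and to find the packing problem that governs the rest of the window.

## Appendix A: Two Lemmas on Critics

**Lemma 9.** Let $b_n$ be a computable sequence with $b_n\le B_n$ for large $n$. Let $E_n\subseteq(\mathcal X^n)^{b_n}$ be recursively enumerable uniformly in $n$, with $P^{\otimes b_n}(E_n)\le n^{-3}$ for $n\ge n_0$. Under (3), the probability that the first $b_n$ reconstructions lie in $E_n$ tends to zero.

*Proof.* For $z\in\mathcal X^l$, let
$$\delta(z)=\log\Big(\frac12+\frac14\sum_{n\ge n_0:\ nb_n\le l}n\,\mathbf 1\{z_{1:nb_n}\in E_n\}\Big).$$
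This is a lower semi-computable critic, because $\frac12+\frac14\sum_n n^{-2}<1$. It is at least $-1$ everywhere and at least $\log(n/4)$ on $E_n$. So (3) gives $\Pr(E_n)=O(1/\log n)$. ∎

**Lemma 10.** Suppose that for every large $n$ there is a random code with mean distortion at most $\Delta+\varepsilon/2$. Suppose that its batch law $\bar Q$, averaged over the code, satisfies $\mathrm{KL}(\bar Q\|P^{\otimes B_n})\le K$. Then some sequence of realizations has distortion at most $\Delta+\varepsilon$ and satisfies (3).

*Proof.* As in [1], list the lower semi-computable critics as $\delta_1,\delta_2,\dots$ and let $\delta_0=\log\sum_i2^{-i}2^{\delta_i}$. This is a critic, and $\delta_i\le\delta_0+i$. Its positive part $\delta_0^+$ satisfies $\mathbb E_{P^{\otimes B_n}}2^{\delta_0^+}\le2$. The Donsker–Varadhan inequality then gives $\mathbb E_{\bar Q}\delta_0^+\le K+1$.

Let $\zeta=\varepsilon/(2K+2)$. Some realization of the code has $\mathbb E\,d+\zeta\,\mathbb E\,\delta_0^+\le\Delta+\varepsilon$. Both terms are nonnegative, so both are bounded as required. ∎

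## Appendix B: Converse Bounds

Let $(R,R_c,\Delta)$ be achievable at exponent $\beta$. Fix a small rational $\eta>0$, and take codes as in Definition 2 with $\varepsilon=\eta/4$. The variable $U=(M,J)$ takes $N\le2^{n(\rho+\eta/4)}$ values. Let $\sigma_u$ and $W_u$ be the laws of $\mathbf X$ and $\mathbf Y$ given $U=u$.

### A. Good samples

Call $u$ *regular* if $\sigma_u$ satisfies (C1). Let $\mathcal G_u$ be the set of strings that satisfy (C2) for $\sigma_u$. Call a sample *good* if $U$ is regular and $\mathbf Y\in\mathcal G_U$. We claim that, for some $c>0$ and all large $n$,
$$\Pr(\text{good})\ge c.\tag{5}$$

For $u=(i,j)$, Bayes' rule gives $\sigma_u\le P/\Pr(M=i\mid J=j)$. The denominator is below $2^{-n(R+\eta)}$ with probability at most $2^{-3n\eta/4}$. Also, $\mathbb E\|\hat p_{\mathbf X}-p\|\to0$. Hence $U$ is regular with probability tending to one.

Lemma 9 with $b_n=1$ shows that $\|\hat p_{\mathbf Y}-p\|\le\eta$ with probability tending to one.

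Finally, let $\bar d(u,\mathbf y)=\mathbb E_{\sigma_u}d(\mathbf X,\mathbf y)$. Since $\mathbf X-U-\mathbf Y$ is a Markov chain, $\mathbb E\,\bar d(U,\mathbf Y)\le\Delta+\eta/2$ for large $n$. So $\bar d(U,\mathbf Y)$ exceeds $\Delta+\eta$ with probability at most $\frac{\Delta+\eta/2}{\Delta+\eta}<1$. This proves (5).

### B. From cells to test channels

**Lemma 11.** Fix $k\ge1$. Suppose that for arbitrarily small $\eta$ there are a cell $(\sigma,\mathcal A)$ for $(R,\Delta)$ and a distribution $W$ on $\mathcal A$ with
$$\mathbb E_{W^{\otimes k}}\hat C\le\tau+o_\eta(1),\qquad H(W)\ge n(m-o_\eta(1)).$$
Then some test channel has $I(X;V)\le R$, $\mathbb E\,d\le\Delta$, $C_k\le\tau$ and $H(Y|V)\ge m$.

*Proof.* Let $V$ be a uniformly chosen coordinate. Given $V=t$, draw $X$ and the $Y_i$ from the $t$-th marginals $\sigma_t$ and $W_t$. Both marginal laws are within $\eta$ of $p$, and $\mathbb E\,d\le\Delta+\eta$. Moreover,
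$$I(X;V)\le\tfrac1n\sum_t\mathrm{KL}(\sigma_t\|p)\le\tfrac1n\mathrm{KL}(\sigma\|P)\le R+\eta,$$
and $H(Y|V)\ge H(W)/n$.

The law of $Y_{1:k}$ is the expected joint type of $k$ independent draws from $W$. By convexity and (1), $\mathrm{KL}(p_{Y_{1:k}}\|p^{\otimes k})\le\tau+o_\eta(1)$.

By Carathéodory's theorem, $|\mathcal X|^{k+1}+2$ values of $V$ suffice to preserve $p_{X,Y_{1:k}}$, $H(X|V)$ and $H(Y|V)$. Let $\eta\to0$ along a convergent subsequence. ∎

The same compactness shows that the infima $D_k$ and $D_\infty$ are attained and are right-continuous in $\rho$.

### C. Searching for correlated $k$-tuples

**Proposition 12.** If $\beta>\frac{k-1}k\rho$, then $\Delta\ge D_k(R,\rho)$.

*Proof.* For $k=1$, apply Lemma 11 to any regular $u$ with $\mathcal G_u\ne\emptyset$.

Let $k\ge2$ and take $\eta$ small. Choose rationals $\beta'$ and $\tau$ with
$$\tfrac{k-1}k\rho+\eta<\beta'<\tfrac{k-1}k\rho+2\eta<\beta,\qquad k\beta'<\tau<k\beta'+\eta.$$
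Let $b_n=\lceil2^{n\beta'}\rceil$. Let $E_n$ be the event that some $k$ of the first $b_n$ reconstructions have $\hat C>\tau$. By (2), a union bound and Lemma 9, $\Pr(E_n)\to0$.

We show next that, with probability bounded away from zero, $k$ good samples among the first $b_n$ share a value of $U$. Take a Poisson number of samples with mean $b_n/2$. This number is at most $b_n$ with probability tending to one. The numbers of good samples with each value $u$ are independent Poisson variables, whose means $\nu_u$ sum to at least $cb_n/2$.

The count for $u$ reaches $k$ with probability at least $\min(\nu_u,1)^k/(e\,k!)$. By convexity,
$$\sum_u\min(\nu_u,1)^k\ge\min\{1,\ (cb_n/2)^kN^{1-k}\}=1$$
for large $n$. So some count reaches $k$ with probability at least $1-\exp(-1/(e\,k!))$.

Select such a $k$-tuple using only the values of $U$ and the list of good samples. Given these data, its reconstructions are i.i.d. with law $W=W_u(\cdot\mid\mathcal G_u)$. Since $\Pr(E_n)\to0$, there are regular values $u=u_n$ with $W^{\otimes k}(\hat C>\tau)\to0$. As $\hat C$ is bounded,
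$$\mathbb E_{W^{\otimes k}}\hat C\le(k-1)\rho+(2k+2)\eta$$
for large $n$. Lemma 11 completes the proof. ∎

### D. Extracting a packing

**Lemma 13.** Consider a finite graph with a loop at every vertex. Suppose that every set of distinct, pairwise nonadjacent vertices has size at most $\alpha$. Then $s$ i.i.d. vertices, with any law $\nu$, are pairwise nonadjacent with probability at most $\exp(-s(s-1)/(2\alpha))$.

*Proof.* We use symmetrization [15]. The probability equals $s!\sum_I\prod_{v\in I}\nu(v)$, summed over the sets $I$ of $s$ pairwise nonadjacent vertices. No such set contains two adjacent vertices, so the sum is affine when mass is moved between two adjacent vertices. We can therefore empty one of them without decreasing the sum.

Repeating this leaves a law supported on at most $\alpha$ vertices. By Maclaurin's inequality, the probability is then at most $\prod_{i<s}(1-i/\alpha)_+$. ∎

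**Proposition 14.** If $\beta_0\le\beta$ and $\rho<2\beta_0<H$, then $\Delta\ge D_{\rm pack}(R,2\beta_0-\rho,2\beta_0)$.

*Proof.* Choose rationals with $2\beta_0-\eta/2<2\beta'<\tau<2\beta_0$. Let $\mathcal G$ be the union of the sets $\mathcal G_u$ over regular $u$. Join two strings of $\mathcal G$ when $\hat I>\tau$. For small $\eta$ every vertex has a loop, since $\hat I(\mathbf y,\mathbf y)=H-o_\eta(1)$.

Let $b_n=\lceil2^{n\beta'}\rceil$. By (2) and Lemma 9, with probability tending to one no two of the first $b_n$ reconstructions have $\hat I>\tau$. By (5), with probability tending to one at least $s=\lceil cb_n/2\rceil$ of them lie in $\mathcal G$. The first $s$ of those are i.i.d.

Lemma 13 now shows that, for all large $n$, $\mathcal G$ contains at least $s(s-1)$ pairwise nonadjacent strings. One of the sets $\mathcal G_u$ contains at least
$$s(s-1)/N\ge2^{n(2\beta_0-\rho-\eta)}$$
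of them. Together with $\sigma_u$, they form the required packing. ∎

## Appendix C: Hiding Repeated Decoder Inputs

All our achievability results rest on the following lemma.

Fix $k\ge1$. For each $n$, let $B\le2^{O(n)}$ and $N$ be integers with $B^k\ge N^{k-1}$, and let $\lambda\ge1$. For $1\le j\le k$, let $\mu_j$ be an exchangeable law on $(\mathcal X^n)^j$. Assume that $\mu_1=P$, that each $\mu_j$ is a marginal of the next, and that
$$\sum\mu_j^2/P^{\otimes j}\le\lambda^{j(j-1)}.\tag{6}$$

Give $B$ samples independent uniform labels in $\{1,\dots,N\}$. Samples with the same label form a *group*, and the groups act independently. A group of size $j$ is *bad* with probability $\epsilon_j$, where $\epsilon_1=0$ and $\epsilon_j=1$ for $j>k$. If it is not bad, its members receive strings with joint law $\mu_j$. If it is bad, they receive strings with an arbitrary law depending only on $j$. Let $\bar Q$ be the law of the $B$ strings, and put
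$$\gamma=B^{k+1}N^{-k}+\sum_{j=2}^k\epsilon_jB^jN^{1-j}.$$

**Lemma 15.** If $\lambda B/N$ and $\gamma$ decay exponentially in $n$, then $\mathrm{KL}(\bar Q\|P^{\otimes B})=O(1)$.

*Proof.* Write $x=B/N$. We use the convexity of relative entropy each time we condition. We also use that any law on $s$ strings has divergence at most $sn\log(1/p_{\min})$ from $P^{\otimes s}$.

*1) Removing the bad groups.* A given sample lies in a group of size at least $j$ with probability at most $x^{j-1}$. So the expected number of samples in bad groups is at most $\gamma$.

Condition on these samples and their labels. Their strings are then independent of the others, and they contribute at most $\gamma n\log(1/p_{\min})=o(1)$ on average.

The other samples follow the same experiment with $b\le B$ samples and $N'\ge N-B\ge N/2$ labels, conditioned on having no bad group. That event has probability at least $1-2^k\gamma$. It suffices to bound the divergence in this reduced experiment, uniformly in $b$ and $N'$.

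*2) Truncating the group counts.* Let $T_j=n^2Nx^j$. Then $T_j\ge n^2$ for $j\le k$. Let $\mathcal E$ be the event that the partition $\Pi$ into groups has no group larger than $k$ and, for each $2\le j\le k$, has at most $T_j$ groups of size at least $j$.

With $t=\lceil T_j\rceil$, the probability of having $t$ groups of size at least $j$ is at most
$$\frac{\big(N'(B/N')^j\big)^t}{t!}\le\Big(\frac{e\,2^k}{n^2}\Big)^t\le2^{-n^2}$$
for large $n$. Hence the failure of $\mathcal E$ contributes $o(1)$ to the divergence.

With probability at least $1/2$, the event $\mathcal E$ holds and no group is bad. Conditioned on this, the density of the strings with respect to $P^{\otimes b}$ is at most $2\,\mathbb E[\mathbf 1_{\mathcal E}\Lambda_\Pi]$. Here $\Lambda_\Pi$ is the product over the groups of the densities $\mu_j/P^{\otimes j}$.

Let $(\Pi',\mathcal E')$ be an independent copy of $(\Pi,\mathcal E)$. By Jensen's inequality, the remaining divergence is at most $\log(4Z)$, where
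$$Z=\mathbb E\big[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}\,\mathbb E_{P^{\otimes b}}(\Lambda_\Pi\Lambda_{\Pi'})\big].$$

*3) Pruning.* Suppose that a sample is alone in its group in one of the two partitions. Then only the other density depends on its string. Since the laws $\mu_j$ are consistent, integrating out that string deletes the sample from both partitions. Repeat this until a set $F$ remains on which neither partition has a singleton.

For any set $F$, let
$$w_F(\Pi)=\prod_{G\in\Pi|_F}\lambda^{|G|(|G|-1)/2}$$
if $\Pi|_F$ has no singleton, and $w_F(\Pi)=0$ otherwise. For the set that remains after pruning, Cauchy–Schwarz and (6) give $\mathbb E_{P^{\otimes b}}(\Lambda_\Pi\Lambda_{\Pi'})\le w_F(\Pi)w_F(\Pi')$. Summing over all sets $F$,
$$Z\le\sum_F\big(\mathbb E[\mathbf 1_{\mathcal E}w_F(\Pi)]\big)^2.\tag{7}$$

*4) Counting.* Let $|F|=f$. Suppose that $\Pi|_F$ has $g_j$ groups of size $j$ for $2\le j\le k$, with $\sum_j jg_j=f$. On $\mathcal E$ we have $g_j\le T_j$. There are at most $2^f$ such profiles, and each has probability at most
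$$\frac{f!}{\prod_j g_j!}\,2^f\prod_jN^{(1-j)g_j}.$$
Two multinomial bounds give $f!\le k^f\prod_j(jg_j)!\le k^{2f}\prod_j(g_j!)^j$. Therefore
$$\binom bf^{1/2}\frac{f!}{\prod_jg_j!}\le B^{f/2}\frac{\sqrt{f!}}{\prod_jg_j!}\le B^{f/2}k^f\prod_jT_j^{(j/2-1)g_j}.$$
So one profile contributes to $\binom bf^{1/2}\mathbb E[\mathbf 1_{\mathcal E}w_F]$ at most
$$(2k)^f\prod_j\Big[B^{j/2}N^{1-j}T_j^{j/2-1}\lambda^{j(j-1)/2}\Big]^{g_j}.$$
The bracket equals $n^{j-2}(x\lambda)^{j(j-1)/2}$. This is at most $(n^2x\lambda)^{j/2}$ once $x\lambda\le1$. Substituting in (7),
$$Z\le\sum_{f\ge0}(16k^2n^2x\lambda)^f\le2$$
for large $n$. ∎

## Appendix D: Achievability

Fix a small $\varepsilon>0$. Let $N_1=\lfloor2^{n(R+\varepsilon)}\rfloor$ and $N=N_1\lfloor2^{nR_c}\rfloor$.

### A. A random code with exactly uniform messages

Let $(\sigma,W)$ be a random pair of distributions on $\mathcal X^n$, and let $\bar\sigma=\mathbb E\,\sigma$. Assume that:

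1. The average of $N_1$ independent copies of $\sigma$ is within $o(1)$ of $\bar\sigma$ in expected total variation.
2. The laws $\bar\sigma$ and $P$ can be coupled so that the expected fraction of differing coordinates is at most $\xi$.

Draw an independent copy $(\sigma_u,W_u)$ for each of the $N$ values of $U=(M,J)$. The decoder outputs $\mathbf Y\sim W_U$.

To define the encoder, fix the codebook and $J=j$. Let $M$ be uniform and let $\tilde{\mathbf X}\sim\sigma_{(M,j)}$. Couple $\tilde{\mathbf X}$ maximally with a string of law $\bar\sigma$, and couple that string with $\mathbf X\sim P$ as in condition 2. The encoder is the conditional law of $M$ given $\mathbf X$.

The mean distortion of this code is at most
$$\mathbb E\big[\mathbb E_{\sigma\times W}\,d\big]+d_{\max}(\xi+o(1)).\tag{8}$$
For every codebook, $U$ is exactly uniform. After averaging over the codebook, the groups of samples that share a value of $U$ are independent, and a group of size $j$ has law $\mathbb E\,W^{\otimes j}$. This is the setting of Lemma 15, and Lemma 10 then yields a fixed sequence of codes.

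### B. Memoryless decoders

We prove the upper bound in Theorem 5(a). Take a test channel that is feasible for $\overline D_k(R,\rho-\beta)$. Draw $\mathbf V\sim p_V^{\otimes n}$, and let
$$\sigma=\prod_tp_{X|V=V_t},\qquad W=\prod_tp_{Y|V=V_t}.$$
Then $\bar\sigma=P$, so $\xi=0$. Condition 1 is the soft covering lemma [16], which applies because $R+\varepsilon>I(X;V)$.

Take $\mu_j=p_{Y_{1:j}}^{\otimes n}$ and $\epsilon_j=0$ for $j\le k$. Then (6) holds with $\lambda=2^{n(\rho-\beta)}$, and $\lambda B_n/N$ decays exponentially. For small $\varepsilon$,
$$\tfrac{k-1}k(\rho+\varepsilon)<\beta<\tfrac k{k+1}(\rho+\varepsilon).$$
Hence $B_n^k\ge N^{k-1}$ for large $n$, and $\gamma$ decays exponentially. Lemmas 15 and 10 apply. ∎

### C. Decoders built from packings

We prove the upper bound in Theorem 6. Let $\varepsilon<m$. Let $(\sigma_0,\mathcal A)$ be an $(m,\rho-m)$-packing for $(R,\Delta)$, with tolerance $\eta$ much smaller than $\varepsilon$.

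Define a kernel $\Phi$ on $\mathcal X^n$ as follows. Given $\mathbf y$, draw $t$ as the type of an independent string of law $P$.

- If $\|t-p\|\le\eta$, output a uniform choice among the strings of type $t$ nearest to $\mathbf y$. These differ from $\mathbf y$ in $n\|t-\hat p_{\mathbf y}\|$ places.
- Otherwise, output a uniform string of type $t$.

This kernel commutes with permutations of the coordinates.

Let $\pi$ be a uniform permutation and let $\sigma=\pi\sigma_0$. Given $\pi$, let $W$ be the law obtained by choosing $\mathbf y\in\mathcal A$ uniformly and applying $\Phi$ to $\pi\mathbf y$.

*Distortion.* By (C1), the variance of $\sigma(\mathbf x)$ is at most $2^{n(R+\eta)}P(\mathbf x)\bar\sigma(\mathbf x)$. The expected distance in condition 1 is therefore at most
$$\sqrt{2^{n(R+\eta)}/N_1}\ \sum_{\mathbf x}\sqrt{P(\mathbf x)\bar\sigma(\mathbf x)}\le\sqrt{2^{n(R+\eta)}/N_1}\to0.$$
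The law $\bar\sigma$ is permutation invariant, so $\Phi$ maps it to $P$. By (C1), this coupling has $\xi\le\eta+o(1)$. By (C2) and (8), the mean distortion is at most $\Delta+o_\eta(1)+o(1)$.

*Realism.* Apply Lemma 15 with $k=2$. Call a group of size two bad if its members choose the same element of $\mathcal A$. Then $\epsilon_2=1/|\mathcal A|$.

Fix distinct $\mathbf y,\mathbf y'\in\mathcal A$. The resulting outputs $(\mathbf Z,\mathbf Z')$ have marginals $P$ and independent types $t,t'$. Their joint law is invariant under simultaneous permutations. We bound its density with respect to $P^{\otimes2}$.

If $t$ or $t'$ is farther than $\eta$ from $p$, the density is $1$. Otherwise, writing $\mathcal T$ for type classes, the density at $(\mathbf z,\mathbf z')$ is at most
$$\frac{|\mathcal T_t|\,|\mathcal T_{t'}|}{|\mathcal T_{\hat p_{\mathbf z\mathbf z'}}|}\le\mathrm{poly}\cdot2^{n\hat I(\mathbf z,\mathbf z')}.$$
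On the support, $\hat p_{\mathbf z\mathbf z'}$ is within $4\eta$ of $\hat p_{\mathbf y\mathbf y'}$. So $\hat I(\mathbf z,\mathbf z')\le\rho-m+o_\eta(1)$.

Averaging over ordered pairs of distinct elements gives a symmetric law $\mu_2$. It satisfies (6) with $\lambda^2=\mathrm{poly}\cdot2^{n(\rho-m+o_\eta(1))}$. Since $2\beta=\rho+m$ and $m\le\rho/3$, the exponents of
$$\lambda B_n/N,\qquad \epsilon_2B_n^2/N,\qquad B_n^3/N^2$$
are at most $-\varepsilon+o_\eta(1)$, $-\varepsilon+\eta$ and $-2\varepsilon$, respectively. Also $B_n^2\ge N$ for large $n$. Lemmas 15 and 10 apply. ∎

## Appendix E: Proofs of Theorems 5 and 6

### A. Random packings

**Lemma 16.** Take a test channel with $I(X;V)\le R$ and $\mathbb E\,d\le\Delta$. Let $m>0$, $\tau<H$ and $L=\lceil2^{nm}\rceil$. Suppose that for all large $n$ there are random strings $\mathbf V,\mathbf Y_1,\dots,\mathbf Y_L$ such that each $(\mathbf V,\mathbf Y_i)$ has law $p_{VY}^{\otimes n}$ and
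$$\max_{i\ne i'}\Pr\big(\hat I(\mathbf Y_i,\mathbf Y_{i'})>\tau\big)=o(1/L).\tag{9}$$
Then $D_{\rm pack}(R,m,\tau)\le\Delta$.

Such strings exist if every law within distance $\sqrt m$ of $p_{Y_1Y_2}$ has mutual information at most $\tau$.

*Proof.* Let $\sigma^0=\prod_tp_{X|V=V_t}$. Let $\sigma$ be $\sigma^0$ conditioned on the set where $\sigma^0\le2^{n(R+\eta/2)}P$. By the law of large numbers, $\|\sigma-\sigma^0\|\to0$ in probability. Likewise, (C1) holds with probability tending to one, and so does (C2) for any given $\mathbf Y_i$.

Delete every $\mathbf Y_i$ that violates (C2) or has $\hat I>\tau$ with another of the strings. By (9), the expected fraction deleted tends to zero. For small $\eta$ the survivors are distinct, because $\tau<H$. So some realization gives a packing.

For the last claim, draw the $\mathbf Y_i$ independently given $\mathbf V$. By the method of types and Pinsker's inequality, the probability in (9) is at most $\mathrm{poly}\cdot2^{-2nm}$. ∎

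### B. Proof of Theorem 6

The lower bound is Proposition 14 with $\beta_0=\beta$. The upper bound was proved in Appendix D-C. It remains to compare them.

Let $\phi(\nu)=\mathrm{KL}(\nu\|p\times p)$. By Pinsker's inequality and uniform continuity, we can fix $K\ge16/\rho$ such that $\mathrm{KL}(\nu_1\|\nu)\le3/K$ implies $\phi(\nu_1)\ge\phi(\nu)-\rho/2$. Let $m<1/(2K)$, and take an $(m,\rho+m)$-packing with at most $2^{nm}$ words.

Choose a uniform set $T$ of $\kappa n=\lceil Kmn\rceil$ coordinates. In every word, replace the symbols in $T$ by fresh independent symbols of law $p$.

For a pair of original words, let $\nu$, $\nu_1$ and $\nu_0$ be their joint types on all coordinates, on $T$ and off $T$. Let $\nu_1'$ be the joint type of their fresh symbols. Put
$$G=\kappa\,\mathrm{KL}(\nu_1\|\nu)+(1-\kappa)\,\mathrm{KL}(\nu_0\|\nu)=\kappa\phi(\nu_1)+(1-\kappa)\phi(\nu_0)-\phi(\nu).$$
By the method of types, $G$ and $\kappa\phi(\nu_1')$ each exceed $3m$ with probability at most $\mathrm{poly}\cdot2^{-3nm}$. So with probability tending to one, neither does for any pair. In that case $\mathrm{KL}(\nu_1\|\nu)\le3/K$, and convexity and (1) show that each new pair has
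$$\begin{aligned}
\hat I&\le(1-\kappa)\phi(\nu_0)+3m\\
&\le\phi(\nu)-\kappa\phi(\nu_1)+6m\\
&\le(1-\kappa)\phi(\nu)+\kappa\rho/2+6m\\
&\le\rho-m+o_\eta(1).
\end{aligned}$$

With probability tending to one, most new words have types within $2\eta$ of $p$. We keep those, and they are distinct because $\rho<H$. Their distortion has grown by at most $\kappa d_{\max}$. Hence
$$D_{\rm pack}(R,m,\rho-m)\le D_{\rm pack}(R,m,\rho+m)+Kd_{\max}m.\qquad∎$$

### C. Proof of Theorem 5

Part (a) combines Proposition 12 with Appendix D-B. If $\rho\ge H$, then $D_1=D_2=D_\infty$, and parts (b) and (c) follow from (4) and Proposition 12. So assume that $\rho<H$.

*Part (b).* Proposition 12 gives $\Delta_\beta\ge D_2$ for $\beta>\rho/2$. For the reverse bound, take an optimal test channel for $D_2$. With probability $\zeta$, replace $V$ by an erasure symbol, given which $X$ and $Y$ have law $p$.

The new test channel has $I(X;V)\le R$ and $\mathbb E\,d\le D_2+\zeta d_{\max}$. By convexity, it has $I(Y_1;Y_2)\le(1-\zeta)\rho$. For small $m$, Lemma 16 therefore applies with $\tau=\rho-m$. Theorem 6 gives $\Delta_\beta\le D_2+\zeta d_{\max}$. Let $\zeta\to0$.

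*Part (c).* We have $C_k=kI(Y;V)-I(Y_{1:k};V)$. The type of $Y_{1:k}$ is a sufficient statistic for $V$, so $I(Y_{1:k};V)\le|\mathcal X|\log(k+1)$. Thus
$$D_k(R,\rho)\ge D_\infty\Big(R,\ \rho+\frac{|\mathcal X|\log(k+1)}k\Big).$$
Together with Proposition 12, (4) and right-continuity, this proves the claims for $\beta\ge\rho$ and for $\beta\uparrow\rho$.

Now let $2\beta\ge H$ and $\rho<2\beta_0<H$. Apply Lemma 11, with $k=1$ and $W$ uniform, to the packings of Proposition 14. This gives a test channel with $I(X;V)\le R$, $\mathbb E\,d\le\Delta_\beta$ and $H(Y|V)\ge2\beta_0-\rho$. The last inequality says that $I(Y;V)\le\rho+H-2\beta_0$. Let $2\beta_0\uparrow H$. ∎

## Appendix F: Proof of Theorem 7

Throughout, $q$ is large, so that $2\beta<H$. A fixed two-element set lies in $S$ with probability $\frac{q-2}{4(q-1)}=2^{-R_q}$. A fixed set $\mathcal L$ lies in $S$ with probability at most $2^{-|\mathcal L|}$.

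### A. From binary codes to compression schemes

Let $\theta'=\theta+5/\log q<1/2$ and $0<m<\mathsf R(\theta')$. Then $m<1$.

Define a test channel as follows. Let $V$ be a uniform two-element subset of $\{1,\dots,q\}$. Given $V$, let $X=(S,i)$ have law $p$ conditioned on $V\subseteq S$. Let $Y=(S',i')$, where $i'$ is uniform in $V$ and $S'$ is uniform among the sets of size $q/2$ that contain $i'$. By symmetry, both marginals are $p$. Also $I(X;V)=R_q$ and $d(X,Y)=0$.

For large $n$, take a binary code with $L=\lceil2^{nm}\rceil$ words and distance at least $\theta'n$. Draw independent uniform ordered pairs $(v_t^0,v_t^1)$ of distinct elements, and let $V_t=\{v_t^0,v_t^1\}$. To a codeword $(c_1,\dots,c_n)$, associate the string whose $t$-th index is $v_t^{c_t}$. Draw the set components independently, as in the test channel.

For two codewords, the law of the pair of symbols at coordinate $t$ has a density with respect to $p\times p$. It is at most $q$ where the codewords agree, and at most $q/(q-1)\le2$ where they differ. By (2), with $\tau=(1-\theta')\log q+3=2\beta-2$,
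$$\Pr(\hat I>\tau)\le q^{(1-\theta')n}\,2^n\cdot\mathrm{poly}\cdot2^{-n\tau}=\mathrm{poly}\cdot2^{-2n}.$$
Lemma 16 gives $D_{\rm pack}(R_q,m,\tau)=0$.

Set $\rho=2\beta-m$. For large $q$ we have $\rho\ge R_q$, $m\le\rho/3$ and $\tau\le\rho-m$. Theorem 6 then gives $\Delta_\beta(R_q,\rho-R_q)=0$. Hence $2\beta-R_q-R_c^*\ge m$, which proves the lower bound.

### B. From compression schemes to binary codes

Suppose that $\Delta_\beta(R_q,R_c)=0$ and $m=2\beta-R_q-R_c>0$. By Theorem 6, for every $\eta$ and all large $n$ there is an $(m,2\beta)$-packing $(\sigma,\mathcal A)$ for $(R_q,0)$. Keep $q$ fixed and let $\eta$ be small. Define the lists
$$\mathcal L_t=\{i:\sigma(i\notin S_t)\le\sqrt\eta\},\qquad 1\le t\le n.$$

By (C2), the $t$-th index of any word of $\mathcal A$ lies in $\mathcal L_t$ for all but $\sqrt\eta\,n$ values of $t$. In particular, at most $\sqrt\eta\,n$ lists are empty.

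The event $\mathcal L_t\subseteq S_t$ has probability at least $1-q\sqrt\eta$ under $\sigma$, and at most $2^{-|\mathcal L_t|}$ under $P$. By data processing,
$$\mathrm{KL}(\sigma_t\|p)\ge(1-q\sqrt\eta)\,|\mathcal L_t|-h(q\sqrt\eta).$$
Summing over $t$ and using (C1) gives $\sum_t|\mathcal L_t|\le n(R_q+o_\eta(1))$.

Since $l\le2^{l-1}$ for $l\ge1$, each nonempty list $\mathcal L_t$ injects into $\{0,1\}^{|\mathcal L_t|-1}$. Send indices outside the list to the all-zero string. Concatenating over $t$ maps the words of $\mathcal A$ to binary strings of a common length, which is at most $n(R_q-1+o_\eta(1))$.

Suppose that the indices of two distinct words differ in a fraction $\omega$ of the coordinates. By data processing and Fano's inequality,
$$(1-\theta)\log q+\eta\ge\hat I\ge\log q-o_\eta(1)-1-\omega\log q.$$
So $\omega\ge\theta-(1+o_\eta(1))/\log q$. The binary images of the two words differ in at least $(\omega-2\sqrt\eta)n$ places.

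Puncture or pad the binary strings to length $n$. This removes at most $n(R_q-2+o_\eta(1))$ places, and $R_q-2\le1/\log q$ for large $q$. For small $\eta$ and all large $n$, we obtain a binary code with at least $2^{n(m-\eta)}$ words and distance at least $(\theta-3/\log q)n$. Thus $m\le\mathsf R(\theta-3/\log q)$, which proves the upper bound.

### C. Continuity

Let $\theta<\theta'$. Take a code of length $\lceil n\theta'/\theta\rceil$ and relative distance $\theta$. Shorten it to length $n$ by keeping the words with the most common suffix. The result has relative distance at least $\theta'$, so
$$0\le\mathsf R(\theta)-\mathsf R(\theta')\le\theta'/\theta-1.$$
This gives the last assertion of the theorem. ∎

## Appendix G: Proof of Theorem 8

The expansion $\psi(r)=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)\ln2}$ shows that $s\mapsto\psi(\sqrt s)$ is convex. It also gives $\frac{r^2}{2\ln2}\le\psi(r)\le r^2$.

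For a test channel, let $a=\mathbb E[X|V]$, $b=\mathbb E[Y|V]$ and $w=\mathbb E\,b^2$. Then
$$I(X;V)\ge\psi\big(\sqrt{\mathbb E\,a^2}\big),\qquad I(Y;V)\ge\psi(\sqrt w),\qquad I(Y_1;Y_2)=\psi(w).$$
If $I(X;V)\le R$, Cauchy–Schwarz gives
$$1-2\,\mathbb E\,d=\mathbb E[ab]\le r_R\sqrt w.\tag{10}$$
All these inequalities are equalities for the *symmetric* test channel with parameter $w$. In it, $V$ is a uniform sign, $a=r_RV$ and $b=\sqrt w\,V$.

### A. Part (a)

The constraints in $D_1$, $D_2$ and $D_\infty$ give $w\le1$, $w\le r_\rho$ and $w\le r_\rho^2$, respectively. Symmetric test channels attain these values. Apply (10) and Theorem 5.

### B. Part (b)

Mutual information is Lipschitz near laws of full support, and $\psi'(r_\rho)>0$. Take the symmetric test channel with $w=r_\rho-K'\sqrt m$, for a large constant $K'$. For small $m$ it satisfies the last condition of Lemma 16 with $\tau=\rho-m$. Theorem 6 gives $c_\beta\ge\sqrt w$, which proves the upper bound.

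For the lower bound we use the following consequence of the Kabatiansky–Levenshtein bound [19]. There are constants $K_0,u_0>0$ such that, for each $0<u<u_0$, any set of unit vectors in $\mathbb R^n$ with pairwise inner products at most $u$ has size at most $2^{n(K_0u^2\log(1/u)+o(1))}$.

Take the $(m,\rho+m)$-packings supplied by Theorem 6, and let $\mathbf v=\mathbb E_\sigma\mathbf X$. By convexity and (C1), $\psi(|\mathbf v|/\sqrt n)\le R+\eta$. Let $\mathbf e=\mathbf v/|\mathbf v|$. By (C2), every $\mathbf y\in\mathcal A$ satisfies
$$\langle\mathbf e,\mathbf y\rangle/\sqrt n\ge c:=c_\beta-o_\eta(1)>0.$$
By (1), (C3) and data processing, distinct words satisfy
$$\langle\mathbf y,\mathbf y'\rangle/n\le s:=r_{\rho+m}+o_\eta(1)<1.$$

The vectors $\mathbf z=\mathbf y/\sqrt n-c\,\mathbf e$ have pairwise inner products at most $s-c^2$. Their pairwise squared distances are at least $2(1-s)$, so all but at most one have $|\mathbf z|^2\ge(1-s)/2$. After normalization, these vectors have inner products at most $2(s-c^2)_+/(1-s)$.

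There are at least $2^{n(m-\eta)}-1$ of them. Letting $n\to\infty$ and then $\eta\to0$, the cited bound gives, for small $m$,
$$r_{\rho+m}-c_\beta^2\ge K_1^{-1}\sqrt{m/\log(1/m)}$$
with $K_1=K_1(\rho)$. Since $r_{\rho+m}=r_\rho+O(m)$, the claim follows.

### C. Part (c)

By (4), $c_\beta\ge r_\rho\ge\sqrt\rho$. If $\beta\ge\rho$, then $c_\beta=r_\rho\le\sqrt{2\rho\ln2}$, and we are done. So let $\frac{k-1}k\rho<\beta\le\frac k{k+1}\rho$ with $k\ge2$.

For the symmetric test channel, with $V'$ an independent copy of $V$,
$$2^{\chi_j}=\mathbb E(1+wVV')^j=\sum_i\binom j{2i}w^{2i}\le\exp\Big(\binom j2w^2\Big).$$
Hence $w^2=\rho-\beta$ is feasible for $\overline D_k(R,\rho-\beta)$. Theorem 5(a) gives $c_\beta\ge(\rho-\beta)^{1/4}$, which completes the lower bound.

For the upper bound, take an optimal test channel for $D_k$. Let $Z=k^{-1/2}\sum_{i\le k}Y_i$ and $x=(k-1)w$, so that $\mathbb E\,Z^2=1+x$. For independent uniform signs, $\mathbb E\,e^{tZ^2}\le(1-2t)^{-1/2}$ when $0\le t<1/2$. The Donsker–Varadhan inequality with $1-2t=1/(1+x)$ gives
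$$C_k\ln2\ge\frac{x-\ln(1+x)}2\ge\frac{x^2}{4(1+x)}.$$
Now $C_k\le(k-1)\rho$, and $\frac\rho{k-1}\le\frac{3\rho}{k+1}\le3(\rho-\beta)$. Therefore
$$w^2\le4\ln2\,\Big(\frac\rho{k-1}+\rho w\Big)\le9g^4+3g^2w.$$
This implies $\sqrt w\le\frac94g$. By (10) and Theorem 5(a), $c_\beta\le\frac94g$. ∎

## References

[1] Y. Hamdi, A. B. Wagner, and D. Gündüz, "The rate-distortion-perception trade-off with algorithmic realism," arXiv:2511.15255, 2025.

[2] Y. Blau and T. Michaeli, "Rethinking lossy compression: The rate-distortion-perception tradeoff," in *Proc. ICML*, 2019.

[3] N. Saldi, T. Linder, and S. Yüksel, "Output constrained lossy source coding with limited common randomness," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[4] A. B. Wagner, "The rate-distortion-perception tradeoff: The role of common randomness," arXiv:2202.04147, 2022.

[5] L. Theis, "What makes an image realistic?" in *Proc. ICML*, 2024.

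[6] Y. Hamdi and D. Gündüz, "Lossy compression, realism, and coordination," arXiv:2608.12222, 2026.

[7] E. N. Gilbert, "A comparison of signalling alphabets," *Bell Syst. Tech. J.*, vol. 31, 1952; R. R. Varshamov, "Estimate of the number of signals in error correcting codes," *Dokl. Akad. Nauk SSSR*, vol. 117, 1957.

[8] R. McEliece, E. Rodemich, H. Rumsey, and L. Welch, "New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities," *IEEE Trans. Inf. Theory*, vol. 23, 1977.

[9] O. Alrabiah and V. Guruswami, "Binary code rate bounds via classical–quantum channels," arXiv:2608.09347, 2026.

[10] A. Barg, "Comments on the recent improvements of the MRRW bounds," arXiv:2609.01860, 2026.

[11] B. Zhu, J. Jiao, and D. Tse, "Deconstructing generative adversarial networks," arXiv:1901.09465, 2019.

[12] S. Arora and Y. Zhang, "Do GANs actually learn the distribution? An empirical study," arXiv:1706.08224, 2017.

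[13] Zeynep K and B. Nazer, "Detecting correlated Gaussian databases," arXiv:2206.12011, 2022; D. Elimelech and W. Huleihel, "Phase transitions in the detection of correlated databases," arXiv:2302.03380, 2023.

[14] Y. Wu, J. Xu, and S. H. Yu, "Testing correlation of unlabeled random graphs," arXiv:2008.10097, 2020.

[15] A. A. Zykov, "On some properties of linear complexes," *Mat. Sbornik*, vol. 24, 1949; T. S. Motzkin and E. G. Straus, "Maxima for graphs and a new proof of a theorem of Turán," *Canad. J. Math.*, vol. 17, 1965.

[16] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[17] R. Ahlswede, "Coloring hypergraphs: A new approach to multi-user source coding, II," *J. Combin. Inform. System Sci.*, vol. 5, 1980.

[18] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.

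[19] G. A. Kabatiansky and V. I. Levenshtein, "Bounds for packings on a sphere and in space," *Probl. Inf. Transm.*, vol. 14, 1978.
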